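\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newcommand{\MA}{\hat{A}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The growth of pattern-avoiding modified ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every pattern $y$ a combinatorial parameter, its depth $d$, which governs the number of modified ascent sequences of length $n$ avoiding $y$. Up to an exponential factor, this number is $n!$ if $d=\infty$, and $n!/(\log\cdots\log n)^n$, with $d$ logarithms, if $1\le d<\infty$. Every depth occurs, and the Bell numbers sit at depth one. At depth zero the growth is either at most exponential or $n^{(1-1/r+o(1))n}$ for an explicit integer $r\ge2$. It follows that there is a smallest class of factorial growth. We also enumerate the sequences avoiding $111$ and $211$, the two patterns of length three left open by Cerbai.
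\end{abstract}

\section{Introduction}

Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK} introduced modified ascent sequences as a link between ascent sequences and $(\mathbf{2+2})$-free posets. They are counted by the Fishburn numbers, which equal $n!\,(6/\pi^2)^n$ up to a polynomial factor~\cite{Za}. Cerbai and Claesson later described them intrinsically~\cite{CC} and related them to trees and matrices~\cite{CC2}. Duncan and Steingr\'imsson~\cite{DS} conjectured that the sequences avoiding any one of six patterns are counted by the Bell numbers, and Cerbai proved this in~\cite{Ce1,Ce2}. The second of these papers enumerates the sequences avoiding each pattern of length at most three, apart from $111$ and $211$, as well as several patterns of length four.

These results were found one pattern at a time, and they do not say what to expect of an arbitrary pattern. For permutations, the basic general result is the exponential bound of Marcus and Tardos~\cite{MT}. Duncan and Steingr\'imsson raised the corresponding question for plain ascent sequences, where patterns of length three were studied numerically by Conway et al.~\cite{CCEG}. Gunby and P\'alv\"olgyi~\cite{GP} treated it for set partitions. We know of no published result of this kind for modified ascent sequences.

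Theorem~\ref{thm:main} classifies all patterns by growth; Table~\ref{tab} gives examples. Between the Bell numbers and the Fishburn numbers there is an infinite discrete scale of speeds, indexed by iterated logarithms. We locate every pattern up to a factor $e^{O(n)}$, except for one explicit family lying far below the Bell numbers, where our error factor is $n^{o(n)}$. The position of a pattern on the scale is the number of steps of a staircase needed to draw it, corrected by one or two.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
$y$ & Height & Depth & $|\MA_n(y)|$\\
\midrule
permutations & $1$ & $0$ & at most $e^{O(n)}$\\
$112,\ 121,\ 1123,\ 1213,\ 1312$ & $2$ & $0$ & $e^{O(n)}$\\
$12\cdots(r+1)1$, $r\ge2$ & $2$ & $0$ & $n^{(1-1/r+o(1))n}$\\
\midrule
$122,\ 211,\ 212,\ 221,\ 2321$ & $2$ & $1$ & $e^{O(n)}\,n!/(\log n)^n$\\
$1122,\ 123144$ & $3$ & $1$ & $e^{O(n)}\,n!/(\log n)^n$\\
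$12233,\ 12314324$ & $3$ & $2$ & $e^{O(n)}\,n!/(\log\log n)^n$\\
$12233\cdots(k+1)(k+1)$ & $k+1$ & $k$ & $e^{O(n)}\,n!/(\log^{(k)}n)^n$\\
\midrule
$111,\ 2211$ & $\infty$ & $\infty$ & $e^{O(n)}\,n!$\\
\bottomrule
\end{tabular}
\caption{Examples of Theorem~\ref{thm:main}. The term $O(n)$ may have either sign.}\label{tab}
\end{table}

Some of our ideas have relatives elsewhere. Staircase griddings are a familiar tool for permutation classes~\cite{AABRSW}, and counting pattern avoiders through a coarse grid goes back to Klazar~\cite{Kl}. The Bell numbers are a threshold for hereditary graph properties too~\cite{BBW}, and the same iterated logarithms appear in Petrogradsky's work on varieties of Lie algebras~\cite{Pe}.

In Section~\ref{sec:prel}, we fix notation and collect three tools. In Section~\ref{sec:depth}, we define height and depth, state the main theorem, and derive its consequences for arbitrary sets of patterns.

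In Section~\ref{sec:lower}, we prove the lower bounds by counting explicit sequences called towers. Section~\ref{sec:upper} contains the matching upper bound, which is the core of the paper. Patterns of depth zero are treated in Section~\ref{sec:zero}.

In Section~\ref{sec:exact}, we find the generating functions for $111$ and $211$. Section~\ref{sec:final} lists some open questions.

\section{Preliminaries}\label{sec:prel}

A \emph{Cayley permutation} is a word whose set of letters is $[m]=\{1,\dots,m\}$ for some $m$, and a \emph{pattern} is a nonempty Cayley permutation. A word \emph{contains} a pattern $y$ if it has a subsequence order isomorphic to $y$, equalities included. Otherwise it \emph{avoids} $y$.

An entry of a word is \emph{new} if it is the leftmost copy of its value, and \emph{old} otherwise. Following~\cite{CC}, a \emph{modified ascent sequence} is a Cayley permutation $x=x_1\cdots x_n$ such that, for $i\ge2$,
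\[
x_i\text{ is new}\iff x_{i-1}<x_i .
\]
We write $\MA_n$ for the set of those of length $n$, and $\MA_n(y)$ or $\MA_n(B)$ for the subset avoiding a pattern $y$ or a set of patterns $B$. Dropping $n$ means taking the union over all lengths. We have $|\MA_n|\le n!$, since ascent sequences are inversion sequences.

The $j$-fold iterated natural logarithm is $\log^{(j)}$. For sets of integers, $X<Y$ means that every element of $X$ is smaller than every element of $Y$. Throughout, $n$ is large, and constants may depend on the pattern.

A pattern is \emph{anchored} if it has the form
\[
y=1\,\alpha\,1\,\beta,
\]
where $\alpha$ is strictly increasing, possibly empty, and the letter $1$ does not occur in $\alpha\beta$. We then put $y'=\alpha1\beta$. Our first tool extends the argument used for $213$ and $312$ in~\cite[Section~5.6]{Ce2}.

\begin{lemma}\label{lem:enclose}
Let $y=1\alpha1\beta$ be anchored, with $\alpha$ nonempty. Suppose that $x\in\MA$ has an occurrence of $y'$ in which the entries playing $\alpha$ lie in a strictly increasing factor of $x$. Then $x$ contains $y$.
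\end{lemma}
\begin{proof}
Take the factor of $x$ from the first entry of $\alpha$ to the entry playing $1$, and let $e$ be its leftmost minimum. Then $e$ is smaller than all entries playing $\alpha\beta$, and it comes after those playing $\alpha$. It is preceded by a larger entry, so it is old. Its leftmost copy lies to the left of the factor, and the two copies complete an occurrence of $y$.
\end{proof}

Let $\beta^+$ be obtained by adding one to each letter of $\beta$. The lemma gives
\begin{equation}\label{eq:short}
\MA(y)=\MA(y')\ \text{ if }|\alpha|=1,\qquad
\MA(11\beta)\subseteq\MA(121\beta^+)=\MA(21\beta^+).
\end{equation}

\begin{theorem}[Klazar~\cite{Kl}, Marcus and Tardos~\cite{MT}]\label{thm:MT}
For each permutation matrix $P$, the number of $n\times n$ zero-one matrices avoiding $P$ is at most $e^{O(n)}$. In particular, at most $e^{O(n)}$ words in $[n]^n$ avoid a given permutation.
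\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Er}]\label{thm:erdos}
For all $q,s\ge1$ there is $\delta>0$ such that, for large $K$, every subset of $[K]^q$ with at least $K^{q-\delta}$ elements contains a product $X_1\times\cdots\times X_q$ with $|X_i|=s$ for all $i$. Moreover, we may require that $X_i<X_j$ or $X_j<X_i$ whenever $i\ne j$.
\end{theorem}

To get the last sentence from the usual statement, start with sets of size $qs$ and sweep $[K]$ from left to right. The first set to collect $s$ elements keeps them, the other sets discard the elements swept so far, and the sweep continues.

\section{Height and depth}\label{sec:depth}

\subsection{Griddings}

A \emph{gridding with $h$ steps} of a word $y$ consists of a factorization $y=u_1\cdots u_h$ and a partition of its letters into \emph{bands} $V_1<\dots<V_h$, such that each $u_j$ consists of distinct letters from $V_{j-1}\cup V_j$. Here $V_0=\emptyset$, and factors and bands may be empty. Thus a repeated letter of $V_j$ has one copy in $u_j$ and one in $u_{j+1}$.

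The \emph{height} $h(y)$ is the least number of steps in a gridding of $y$, or $\infty$ if there is none. Deleting entries cannot increase the height, and the patterns of height one are the permutations. For instance, $12\,|\,23\,|\,3$, with bands $\{1,2\}$, $\{3\}$ and $\emptyset$, is an optimal gridding of $12233$. The patterns $111$ and $2211$ have infinite height.

\subsection{Towers}

Let $k\ge1$ and $1\le n_0\le n_1\le\dots\le n_k$. Take consecutive intervals $V_1<\dots<V_k$ of sizes $n_1,\dots,n_k$. A \emph{$k$-tower} is a concatenation of $k$ words, called \emph{floors}, built as follows.

For the first floor, distribute $V_1$ among $n_0$ nonempty increasing \emph{runs} $B_1,\dots,B_{n_0}$. Add \emph{base values}, which are the positive integers below $V_1$, in one of three ways:
\[
\begin{array}{ll}
\text{\emph{flat}:} & 1\;B_1\,1\;B_2\,1\;\cdots\;B_{n_0}\,1;\\[2pt]
\text{\emph{long}:} & 12\cdots n_0\;\;B_1\,1\;B_2\,2\;\cdots\;B_{n_0}\,n_0;\\[2pt]
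\text{\emph{short}:} & 1\,B_1\,1\;\;2\,B_2\,2\;\cdots\;n_0\,B_{n_0}\,n_0.
\end{array}
\]
For floor $j\ge2$, distribute $V_j$ among $n_{j-1}$ nonempty increasing runs. Follow each run by a value of $V_{j-1}$, using each such value once.

For example, $1231\,53462$ is a long $2$-tower with $(n_0,n_1,n_2)=(1,2,3)$. Every tower is a modified ascent sequence. If we delete the base values of a $k$-tower, its floors form a gridding with $k$ steps. A long $k$-tower has height at most $k+1$.

Two special kinds of short tower will matter. Let $k\ge2$. Suppose that $V_1$ is cut into \emph{strips} $W_1<\dots<W_\ell$ of size $n_0$, and that each $B_i$ has one entry in each strip. The tower is \emph{rising} if the second floor visits these strips in the order $W_1,\dots,W_\ell$, exhausting each before the next. It is \emph{falling} if the order is $W_\ell,\dots,W_1$. By convention, every short $1$-tower is both rising and falling.

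\subsection{The main theorem}

A pattern $y$ of finite height $h$ is \emph{reducible} if it is anchored, $h(y')<h$, and $y$ occurs both in a rising and in a falling $(h-1)$-tower. The \emph{depth} of $y$ is
\[
d(y)=\begin{cases}h(y)-2&\text{if $y$ is reducible,}\\ h(y)-1&\text{otherwise,}\end{cases}
\]
with $d(y)=\infty$ when $h(y)=\infty$.

For example, $123144$ and $12314324$ are anchored, have height three, and drop to height two when the first letter is deleted. The former is reducible. The latter is not: in a rising $2$-tower, its letters $2$ and $3$ would have to share a run $B_i$, and their second copies would then appear in increasing order.

An anchored pattern $y$ for which $y'$ is a permutation is always reducible. Indeed, it occurs in a short $1$-tower with $\alpha$ inside $B_1$ and each letter of $\beta$ in a run of its own. These patterns and the permutations are therefore exactly the patterns of depth zero.

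\begin{theorem}\label{thm:main}
Let $y$ be a pattern of depth $d$. There are constants $c,C>0$ such that the following holds for large $n$.
\begin{enumerate}
\item If $d=\infty$, then $c^n\,n!\le|\MA_n(y)|\le n!$.
\item If $1\le d<\infty$, then
\[
n!\left(\frac{c}{\log^{(d)}n}\right)^{n}\le|\MA_n(y)|\le n!\left(\frac{C}{\log^{(d)}n}\right)^{n}.
\]
\item Let $d=0$. If $y$ is a permutation, or $y=1\alpha1\beta$ with $|\alpha|\le1$, then $|\MA_n(y)|\le C^n$. Otherwise $|\MA_n(y)|=n^{(1-1/r+o(1))n}$, where $r=|\alpha|$.
\end{enumerate}
\end{theorem}

The theorem is the union of Propositions~\ref{prop:lower}, \ref{prop:upper} and~\ref{prop:zero}. Its proof also gives a result for arbitrary, possibly infinite, sets of patterns.

\begin{corollary}\label{cor:classes}
Let $h$ be the least height of a pattern in $B$. If $3\le h<\infty$, then
\[
n!\left(\frac{c}{\log^{(h-2)}n}\right)^{n}\le|\MA_n(B)|\le n!\left(\frac{C}{\log^{(h-1)}n}\right)^{n},
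\]
and the upper bound also holds for $h=2$. Moreover, there is an absolute constant $c_0>0$ with the following property. If $\MA(B)$ includes every modified ascent sequence of finite height, then $|\MA_n(B)|\ge c_0^n\,n!$ for large $n$. If it does not, then $(|\MA_n(B)|/n!)^{1/n}\to0$.
\end{corollary}
\begin{proof}
Long $(h-2)$-towers have height less than $h$, so they avoid $B$. Now apply Lemma~\ref{lem:count} and Proposition~\ref{prop:upper}. The constant $c_0$ also comes from Lemma~\ref{lem:count}. Finally, if a sequence of finite height contains a pattern of $B$, then that pattern has finite height and Proposition~\ref{prop:upper} applies to it.
\end{proof}

Thus the sequences of finite height form the smallest class of factorial growth.

\begin{corollary}
If $1\le d(y)<\infty$, then $\sum_n|\MA_n(y)|t^n$ is not D-finite.
\end{corollary}
\begin{proof}
For a divergent D-finite series $\sum a_nt^n$, there is $\sigma>0$ such that $\limsup(|a_n|/n!^{\sigma})^{1/n}$ is positive and finite~\cite{Ra}. Here this limit is infinite for $\sigma<1$ and zero for $\sigma\ge1$.
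\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{lemma}\label{lem:count}
Fix $k\ge1$. There are at least $n!\,(c/\log^{(k)}n)^n$ $k$-towers of length $n$ of each of the four kinds flat, long, rising and falling. If the number of floors is unrestricted, there are at least $c_0^n\,n!$ long towers of length $n$.
\end{lemma}
\begin{proof}
A $k$-tower has length $n=b+2(n_1+\dots+n_{k-1})+n_k$, where $b\le2n_0$ is the number of entries with a base value. The runs of floor $j$ can be chosen in at least $n_{j-1}!\,n_{j-1}^{n_j-n_{j-1}}\ge(n_{j-1}/e)^{n_j}$ ways. For $j<k$, the second copies of $V_j$ can be ordered in $n_j!\ge(n_{j-1}/e)^{n_j}$ ways. In a rising or falling tower with $k\ge2$, each of these two choices for $V_1$ has $(n_0!)^{n_1/n_0}\ge(n_0/e)^{n_1}$ options instead. In all cases, the logarithm of the number of towers is at least
\begin{equation}\label{eq:towers}
2\sum_{j=1}^{k-1}n_j\log n_{j-1}+n_k\log n_{k-1}-n .
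\end{equation}

For fixed $k$, take $n_j$ within a factor two of $n/\log^{(j+1)}n$ for $0\le j<k$, with $n_0$ dividing $n_1$ if $k\ge2$. Let $n_k$ be determined by the length. Then $\log n_{j-1}=\log n-\log^{(j+1)}n+O(1)$ and $b\log n=O(n)$. Hence~\eqref{eq:towers} equals $n\log n-n\log^{(k+1)}n+O(n)$.

For the last claim, choose $k$ with $3\cdot2^k\le n<6\cdot2^k$, and put $n_j=2^j$ for $j<k$. Then $b=2$ and $\log n_{j-1}=\log n-O(k-j+1)$. Since $\sum_{j\le k}2^j(k-j+1)=O(n)$, the value of~\eqref{eq:towers} is $n\log n+O(n)$.
\end{proof}

\begin{proposition}\label{prop:lower}
The lower bounds in items 1 and 2 of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
A pattern of infinite height is avoided by all long towers. Now let $d(y)=k$, with $1\le k<\infty$. By Lemma~\ref{lem:count}, it is enough to show that all $k$-towers of one of the four kinds avoid $y$. If $y$ is reducible, then $h(y)=k+2$, and the long ones do.

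Suppose then that $y$ is not reducible, so $h(y)=k+1$, and that it occurs in a $k$-tower of each kind. Each of these occurrences must use a base value, so the letter $1$ of $y$ is played by a base value.

In a flat tower, deleting all copies of the base value but one leaves a word of height at most $k$, since the surviving copy can join $V_1$. Hence the letter $1$ is repeated in $y$, and deleting all but its last copy lowers the height. The occurrence in a long tower shows that $1$ appears exactly twice, and that $y$ begins with it. The occurrence in a short tower shows that the letters between the two copies are strictly increasing. So $y$ is anchored and $h(y')<h(y)$. This makes $y$ reducible, a contradiction.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $k\ge1$. Suppose that $h(y)\le k+1$, or that $y$ is reducible and $h(y)=k+2$. Then $|\MA_n(y)|\le n!\,(C/\log^{(k)}n)^n$.
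\end{proposition}

The idea is that new entries are cheap to describe when they form few increasing runs. Each run starts from an old entry, which needs an earlier new entry, and so on. Avoiding $y$ prevents this chain of dependencies from being long.

If $y$ is reducible and $|\alpha|\le1$, then~\eqref{eq:short} lets us replace $y$ by a pattern of height at most $k+1$, because $h(21\beta^+)\le h(1\beta)$. So we may assume one of the following.
\begin{itemize}
\item \emph{Case A:} $h(y)\le k+1$.
\item \emph{Case B:} $y=1\alpha1\beta$ is reducible, $h(y)=k+2$ and $|\alpha|\ge2$.
\end{itemize}

In Case B, fix a gridding of $y'$ with $k+1$ steps whose first band is nonempty. Its letter $1$ cannot lie in the second factor, or we could prepend a $1$ and obtain $h(y)\le k+1$. Hence \emph{$\alpha1$ lies in the first factor}.

Still in Case B, fix a rising and a falling $(k+1)$-tower containing $y$. In both, the letter $1$ is played by a base value, so $\alpha$ lies in one run $B_i$. The second copies of its repeated letters are then both increasing and decreasing. Hence \emph{at most one letter of $\alpha$ is repeated in $y$}.

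Let $\ell$ bound the number of strips of these two towers, or let $\ell=1$ in Case A. Put $m=(\ell+1)^2$ and $L=|y|$; we may assume $L\ge2$. Let $s$ be large compared with $L$ and with the lengths of the two towers.

\subsection{Cells, ranks and pieces}

All tuples below have at most $Q$ coordinates, for a constant $Q$. Let $\delta$ be valid in Theorem~\ref{thm:erdos} for $s$ and all $q\le Q$, and put
\[
K=\lfloor n^{1/Q}\rfloor,\qquad\theta=K^{-\delta/(k+2)}.
\]
Fix $x\in\MA_n(y)$. Position $i$ lies in \emph{column} $\lceil Ki/n\rceil$, and value $a$ lies in \emph{row} $\lceil Ka/n\rceil$. A \emph{cell} $(t,v)$ is \emph{occupied} if some entry lies in column $t$ and row $v$. A triple $(t,v,t')$ is an \emph{arc} if some value in row $v$ has its leftmost copy in column $t$ and another copy in column $t'$.

A \emph{staircase with $j$ steps} consists of sets of columns $T_1<\dots<T_j$ and sets of rows $R_1<\dots<R_j$, each of size at least $L$, with two properties. All triples in $T_i\times R_i\times T_{i+1}$ are arcs for $i<j$, and all cells in $T_j\times R_j$ are occupied.

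Given such a staircase, $x$ contains every word of length at most $L$ that has a gridding with $j$ steps. To see this, give each position of the $i$th factor its own column in $T_i$, and each letter of the $i$th band its own row in $R_i$, respecting the order. Realize a repeated letter by an arc. Realize any other letter by one end of an arc or, in the last band, by an occupied cell. We call this the \emph{standard embedding}.

Next we define sets of cells $S_1,\dots,S_{k+1}$.
\begin{itemize}
\item $(t,v)\in S_1$ if $(t,v')$ is occupied for at least $\theta K$ rows $v'\ge v$.
\item $(t,v)\in S_{j+1}$ if there are at least $\theta K^2$ pairs $(v',t')$ such that $v'\ge v$, $(t,v',t')$ is an arc, and $(t',v')\in S_j$.
\end{itemize}
Each $S_j$ is closed under lowering the row, and $S_{j+1}\subseteq S_j$ by induction. The \emph{rank} $\rk(e)$ of an entry $e$ is the largest $j\le k+1$ such that its cell is in $S_j$, or $0$ if there is none.

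A \emph{$j$-chain} over a cell $(t_0,v_0)$ is a tuple $(v_1,t_1,\dots,v_{j-1},t_{j-1},v_j)$ such that $v_0\le v_1\le\dots\le v_j$, each $(t_{i-1},v_i,t_i)$ with $1\le i<j$ is an arc, and $(t_{j-1},v_j)$ is occupied. By induction, a cell of $S_j$ has at least $\theta^jK^{2j-1}$ such chains over it.

Finally, cut $x$ before every old entry, at the start of every column, and before every position divisible by $\lceil\log n\rceil$. The resulting \emph{pieces} are strictly increasing. Each lies in one column and has length at most $\lceil\log n\rceil$. All entries of a piece are new, except possibly the first, which we call its \emph{head}. Ranks weakly decrease along a piece, and at most $2n/\log n$ pieces have a new head.

\subsection{Rare configurations}

An \emph{item} is a set of entries of one of the following five types. Each item has a \emph{shape}, which is a tuple of rows and columns.
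\begin{enumerate}
\item An entry of rank $0$. Its shape is its cell.
\item A new entry $f$ and a later copy $e$, with $\rk(e)\ge1$ and $\rk(f)\le\rk(e)$. The shape is their arc.
\item Any $L$ copies of one value. The shape lists their row and their $L$ columns.
\item New entries $f_1,\dots,f_{2L+1}$ of one piece, from left to right, in column $t$ and rows $v_1,\dots,v_{2L+1}$, together with a later copy of $f_{L+1}$ in column $t'$. We require that $(t,v_i,t')$ is an arc and $(t',v_i)\in S_k$ for all $i$. The shape is $(t,v_1,\dots,v_{2L+1},t')$.
\item New entries $f_1,\dots,f_m$ of one piece, from left to right, in column $t$ and rows $v_1,\dots,v_m$; later copies $e_1,\dots,e_m$ of them, in columns $t_1,\dots,t_m$; and a new entry $g$, in row $w$, whose piece has one of the $e_i$ as its head. If $k\ge2$, the item also includes a later copy of $g$ of rank at least $k-1$, in column $t^*$. We require that each $e_i$ \emph{fits} $g$. This means that $e_i$ is smaller than $g$, and that $(t_i,w)$ is occupied (if $k=1$) or $(t_i,w,t^*)$ is an arc (if $k\ge2$). The shape is $(t,v_1,\dots,v_m,t_1,\dots,t_m,w)$, followed by $t^*$ if $k\ge2$.
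\end{enumerate}
In each type, an item with $a$ entries has a shape with $a+1$ coordinates.

\begin{lemma}\label{lem:rare}
The items of a type with $a$ entries have $O(\theta K^{a+1})$ different shapes.
\end{lemma}
\begin{proof}
We shall repeatedly use the following observation. Suppose that we have at least $\theta K^{a+1}$ shapes, each with a specified cell in $S_j$. Append to each shape all $j$-chains over that cell. The resulting set of tuples has density at least $\theta^{k+2}=K^{-\delta}$, so it contains a product as in Theorem~\ref{thm:erdos}. Weak inequalities valid in all the tuples become strict inequalities between the factors of this product.

\emph{Type 1.} In each column, apply the definition of $S_1$ to the lowest occupied cell outside $S_1$. This shows that the column has fewer than $\theta K$ such cells.

\emph{Type 2.} Let $j=\rk(e)$. If $j\le k$, the shape $(t,v,t')$ satisfies $(t',v)\in S_j$ and $(t,v)\notin S_{j+1}$. Looking at the lowest such $v$, we see that each $t$ has fewer than $\theta K^2$ such pairs $(v,t')$. If there were $\theta K^3$ shapes with $j=k+1$, appending $(k+1)$-chains over $(t',v)$ would give a staircase with $k+2$ steps. Then $x$ would contain $y$.

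\emph{Type 3.} If the bound failed, the shapes would contain a product $R\times T_1\times\dots\times T_L$ with $T_1<\dots<T_L$. Give each letter of $y$ its own row in $R$, and its $i$th position a column in $T_i$. This yields an occurrence of $y$.

\emph{Type 4.} Suppose that the bound fails, and append $k$-chains over $(t',v_{2L+1})$. Let $W_1<\dots<W_{2L+1}$ be the factors of the product that correspond to the $v_i$. We obtain a staircase with $k+1$ steps in which $R_1=W_1\cup\dots\cup W_{2L+1}$. This settles Case A.

In Case B, we modify the standard embedding of $y'$. Give the letters of the first band rows in different sets $W_i$, using $W_{L+1}$ for the repeated letter of $\alpha$ if there is one. Give all of $\alpha$ the first column of $T_1$. Some item has this column and these rows in its shape, together with the column assigned to the second copy of the repeated letter. Realize $\alpha$, and that second copy, by entries of this item. Now $\alpha$ lies in one piece, so $x$ contains $y$ by Lemma~\ref{lem:enclose}.

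\emph{Type 5.} Suppose that the bound fails. If $k\ge2$, append $(k-1)$-chains over $(t^*,w)$. In the resulting product, let $T_1$, $W_i$, $U_i$ and $R_2$ be the factors corresponding to $t$, $v_i$, $t_i$ and $w$. The remaining factors, if any, are $T_3,R_3,\dots,T_{k+1},R_{k+1}$. For each $i$, taking $R_1=W_i$ and $T_2=U_i$ gives a staircase with $k+1$ steps. This settles Case A.

In Case B, the Erd\H{o}s--Szekeres theorem gives $\ell+1$ indices, which we rename $0,1,\dots,\ell$, such that $W_0<\dots<W_\ell$ and $U_0,\dots,U_\ell$ is monotone. Write $T_1=\{c_1<\dots<c_s\}$. Call a value \emph{low} if its row is below $W_1$. Because of $W_0$, each column of $T_1$ contains a low entry.

Suppose first that some low value has two copies with at least $L$ columns of $T_1$ strictly between them, and at least $L$ strictly after both. Take the standard embedding of $\alpha\beta$ in the staircase with $R_1=W_1$. Place $\alpha$ between the two copies, and the rest of the first factor after them. This gives an occurrence of $y$. So no low value has two such copies.

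Let $\tau$ be the fixed rising tower if the $U_i$ increase, and the fixed falling tower otherwise. We show that $x$ contains $\tau$, which is again a contradiction.

Give each value of the $i$th strip of $\tau$ its own row in $W_i$. Cut the second floor into consecutive parts, one for each strip, each containing the second copies of that strip. Give each position in the part of the $i$th strip its own column in $U_i$. Embed the bands $V_2,\dots,V_{k+1}$ and the higher floors in the standard way. For the run $B_b$ of the first floor, put $i_b=(2L+1)b$. Choose an item in column $c_{i_b}$ whose shape has the rows assigned to $B_b$ and the columns assigned to its second copies. This item realizes $B_b$, inside one piece, together with those second copies.

It remains to find the base values. Let $a_b$ be the leftmost minimum of the factor of $x$ from the first entry of $B_b$ to the end of column $c_{s-L}$. Its value is low, so it comes after $B_b$. As in Lemma~\ref{lem:enclose}, it is old and has a copy before $B_b$. By our assumption on low values, both copies lie between the columns $c_{i_b-L}$ and $c_{i_b+L}$, inclusive. These ranges are disjoint for different $b$. The values $a_b$ weakly increase with $b$, being minima of nested factors. No two are equal, again by our assumption on low values. Thus $a_1B_1a_1\,a_2B_2a_2\cdots$ is a copy of the first floor of $\tau$, as required.
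\end{proof}

\subsection{The encoding}

Choose a maximal family of pairwise disjoint items, and let $Z$ be the set of entries that it covers. Call an old entry \emph{regular} if neither it nor its leftmost copy is in $Z$. By maximality:
\begin{itemize}
\item every entry outside $Z$ has positive rank;
\item every value has fewer than $L$ copies outside $Z$;
\item a regular entry has smaller rank than its leftmost copy, and so has rank at most $k$.
\end{itemize}
Put $N_0=|Z|+n/\log n$. Call a piece \emph{free} if its head is not a regular old entry. At most $L|Z|$ old entries are irregular, so there are at most $LN_0$ free pieces.

Let $F_0$ be the set of new entries outside $Z$. For $j\ge1$, let $F_j$ be the set of new entries having a regular copy of rank at least $j$. Then
\[
F_0\supseteq F_1\supseteq\dots\supseteq F_k\supseteq F_{k+1}=\emptyset,
\]
and the entries of $F_j$ have rank at least $j+1$. If such an entry lies in a piece that is not free, then the head has rank at least $j+1$, so its leftmost copy is in $F_{j+1}$. Therefore
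\begin{equation}\label{eq:pieces}
F_j\text{ meets at most }L(N_0+|F_{j+1}|)\text{ pieces, and }F_k\text{ meets only free pieces.}
\end{equation}

Give each entry outside $Z$ a \emph{level} in $[k]$. The entries of $F_{k-1}$, the irregular old entries and the regular entries of rank $k$ have level $1$. For $2\le i\le k$, the entries of $F_{k-i}\setminus F_{k-i+1}$ have level $i$. The regular entries of rank less than $k$, which exist only if $k\ge2$, have level $k$. Let $N_i$ be $N_0$ plus the number of entries of level at most $i$.

\begin{lemma}\label{lem:encode}
There is a constant $\gamma>0$ such that the number of $x\in\MA_n(y)$ with given $|Z|,N_1,\dots,N_k$ is at most
\[
e^{O(n)}\;n^{(1-\gamma)|Z|}\prod_{i=1}^kN_{i-1}^{\,N_i-N_{i-1}}.
\]
\end{lemma}
\begin{proof}
We describe $x$ in stages. First we record the occupied cells, the arcs, the shapes of each type, and the cuts between pieces. For each position we record whether it is in $Z$, whether it is new or regular, its rank, and the sets $F_j$ containing it. We also record the set of values of each $F_j$. As $K^Q\le n$, all this has $e^{O(n)}$ options.

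Next we give the chosen items, with their positions and values. Entries of the same piece are within $\lceil\log n\rceil$ positions of each other. So an item with $a$ entries and a given shape has at most $(n/K)^{a+1}(\log n)^{O(1)}$ options. By Lemma~\ref{lem:rare}, an item of a given type has at most $n^{1+(1-\gamma)a}$ options, for some $\gamma>0$. An unordered set of $q$ such items then has at most $n^{(1-\gamma)aq}n^q/q!\le e^nn^{(1-\gamma)aq}$ options. This accounts for the factor $n^{(1-\gamma)|Z|}$.

It now suffices to spend $O(N_{i-1})$ options on each entry of level $i$. Pieces are increasing. So, to fill a known set of new positions with a known set of values, we need only name the piece that receives each value.

(a) An irregular old entry outside $Z$ repeats one of at most $|Z|$ known values. A regular entry of rank less than $k$ repeats a value of $F_1$, and $|F_1|\le N_{k-1}$ when $k\ge2$.

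(b) By~\eqref{eq:pieces}, each value of $F_k$ has at most $LN_0$ possible pieces. For $i\ge2$, each value of $F_{k-i}\setminus F_{k-i+1}$ has at most $LN_{i-1}$.

(c) Let $e$ be a regular entry of rank $k$, in column $t'$. Its leftmost copy $f$ lies in $F_k$, and so in a free piece $P$. Name $P$, and let $t$ be its column. Consider the entries of $F_k\cap P$ whose row $v$ makes $(t,v,t')$ an arc with $(t',v)\in S_k$. These are known from (b), and they include $f$. If $L$ of them lay on each side of $f$, we would have an item of type 4 disjoint from $Z$. So $f$ is among the first $L$ or the last $L$, and $e$ has $O(N_0)$ options.

(d) Finally, consider a value of $F_{k-1}\setminus F_k$, with leftmost copy $g$. If $k\ge2$, it has a regular copy of rank exactly $k-1$, which is known from (a); use the leftmost such copy to define $t^*$. If the piece of $g$ is free, name it. Otherwise its head $e$ is regular of rank $k$, and the leftmost copy of $e$ lies in a free piece $P$. Name $P$, and consider the regular entries of rank $k$ that fit $g$ and have their leftmost copy in $P$. These are known from (c), and they include $e$. They have fewer than $m$ distinct values, or we would have an item of type 5 disjoint from $Z$. So there are fewer than $mL$ of them, and the piece of $g$ has $O(N_0)$ options.

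All entries have now been determined.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We have $|Z|+N_k-N_0=n$ and $n\le N_k\le2n$, and $N\log(n/N)\le n$ for every $N>0$. Hence the bound of Lemma~\ref{lem:encode} is at most $n^ne^{-\Delta+O(n)}$, where
\[
\Delta=\gamma N_0\log n+\sum_{i=1}^kN_i\log\frac{N_i}{N_{i-1}}.
\]
For positive $\lambda,N,N'$, the inequality $\log z\le z-1$ with $z=\lambda N/N'$ gives
\[
\lambda N+N'\log(N'/N)\ge N'(1+\log\lambda).
\]
Put $\lambda_1=\gamma\log n$ and $\lambda_{i+1}=1+\log\lambda_i$. Applying the inequality $k$ times, we get
\[
\Delta\ge\lambda_{k+1}N_k\ge n\log^{(k+1)}n-O(n).
\]
There are only polynomially many choices for $|Z|,N_1,\dots,N_k$, so the result follows.
\end{proof}

\section{Patterns of depth zero}\label{sec:zero}

\begin{proposition}\label{prop:zero}
Item 3 of Theorem~\ref{thm:main} holds.
\end{proposition}

If $y$ is a permutation, or $|\alpha|\le1$, this follows from Theorem~\ref{thm:MT} and~\eqref{eq:short}. For the rest of the section, $y=1\alpha1\beta$ is anchored, $y'$ is a permutation, $r=|\alpha|\ge2$ and $L=|y|$. The next two lemmas complete the proof.

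\begin{lemma}\label{lem:zerolow}
We have $|\MA_n(y)|\ge c^n\,(n/\log n)^{(1-1/r)n}$.
\end{lemma}
\begin{proof}
Let $q=\lceil\log n\rceil$ and $m=\lfloor n/(qr+1)\rfloor$. Take consecutive intervals $[m]<W_q<\dots<W_1$, with $|W_j|=(r-1)m$. Distribute each $W_j$ among increasing words $B_{1,j},\dots,B_{m,j}$ of length $r-1$. Concatenate the words
\[
a\,B_{a,1}\,a\,B_{a,2}\,a\cdots B_{a,q}\,a\qquad(a=1,\dots,m),
\]
and pad to length $n$ with copies of $m$. The result is a modified ascent sequence whose repeated values lie in $[m]$. The larger entries between two copies of $a$ have no increasing subsequence of length $r$, so it avoids $y$. The number of choices is $m^{(r-1)mq}e^{O(n)}$, and $(r-1)mq=(1-1/r)n-O(n/\log n)$.
\end{proof}

\begin{lemma}
We have $|\MA_n(y)|\le n^{(1-1/r+o(1))n}$.
\end{lemma}
\begin{proof}
In this proof logarithms are in base two. Sort the entries of $x\in\MA_n(y)$ by value, breaking ties from left to right. This order is the standardization used in~\cite{Ce2}, and with $n$ more bits it determines $x$. We encode it by merging.

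Fix large integers $b$ and $M$, put $K=b^M$, and let $G$ be much larger still. For each $j\ge0$, cut $x$ into \emph{blocks} of order $j$, of length $rK^j$; the last may be shorter. Blocks of order zero are \emph{windows}, and their internal orders cost $O(n)$ bits in all. A block $I$ of order $j\ge1$ consists of at most $K$ blocks of order $j-1$, its \emph{slots}. Label the slots from left to right by $0,\dots,K-1$, written with $M$ digits in base $b$. Given the orders of the slots, the order of $I$ is determined by the sequence of slot labels of its sorted entries. We spend $O(1)$ bits per entry to say which of the cases below applies.

\emph{Old entries.} If the previous copy lies in the same slot, the label equals the preceding label. If it lies in another slot of $I$, we write the label in full; this happens for at most one $j$ per entry. The remaining old entries of $I$ have distinct values and have copies to the left of $I$, so they avoid $y'$. By Theorem~\ref{thm:MT}, their positions and relative order, and hence their labels, cost $O(|I|)$ bits.

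\emph{New entries.} Cut the sorted list of new entries of $I$ into \emph{segments} of $K$ entries, and bundle these into \emph{groups} of $G$ consecutive segments. Record the \emph{support} of each segment, that is, its set of labels. This costs $O(n)$ bits for each $j$.

Say that digit $\mu$ is \emph{active} for an entry with label $t$ if the support of its segment contains a label that agrees with $t$ before digit $\mu$ and is larger at digit $\mu$. An inactive digit is determined by the earlier digits and the support. So a label costs $M$ bits, plus $\log b$ bits for each active digit.

Call a segment \emph{typical} if its group has at least $L$ segments with the same support on each side of it. A group has at most $2^{K+1}L$ atypical segments. Thus, for large $G$ and all but boundedly many $j$, at most $n/M$ entries lie in atypical segments.

We claim that the new entries of a window cost at most
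\begin{equation}\label{eq:window}
(r-1)\log K+rM+L\log b
\end{equation}
bits, with few exceptions. This is clear if the window has at most $r-1$ new entries. Otherwise it consists of new entries $g_1<\dots<g_r$. If one of them lies in an atypical segment, we pay an extra $\log K$ bits. For each $j$ these payments total at most $n\log b$.

Suppose that $g_i$ and $g_{i+1}$ lie in the same group. Then fewer than $KG$ new entries of $I$ lie between them in value. If all of these belong to the slot of the window, then $g_{i+1}$ has the same label as the preceding new entry, and~\eqref{eq:window} holds. If not, their number has increased in passing from the slot to $I$. This can happen for at most $rKG$ values of $j$ per window.

There remains the case where the $g_i$ lie in typical segments of distinct groups. We show that fewer than $L$ digits are active for all of them, which gives~\eqref{eq:window}. Each such digit $\mu$ defines an interval of slots to the right of the window, namely those whose label first differs from that of the window at digit $\mu$ and is larger there. These intervals are disjoint, and each meets the support of the segment of every $g_i$.

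If there were $L$ of them, we could assign distinct intervals to the letters of $1\beta$, in left-to-right order. Let $g_1\cdots g_r$ play $\alpha$. To the letters of $1\beta$ lying in the gap just above the $i$th letter of $\alpha$, assign distinct segments above $g_i$, in increasing order, from the group of $g_i$ and with the same support as its segment. Treat the letters below $\alpha$ in the same way, using segments below $g_1$. Each letter can then be realized by an entry in its segment and its interval. This is an occurrence of $y'$, and Lemma~\ref{lem:enclose} gives a contradiction.

There are at most $1+\log n/\log K$ orders $j\ge1$. Adding up, the total number of bits is at most
\[
\left(1-\frac1r+O\!\left(\frac1{\log b}+\frac1M\right)\right)n\log n+O_{b,M}(n),
\]
where the first implied constant depends only on $y$. Since $b$ and $M$ are arbitrary, the lemma follows.
\end{proof}

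\section{Patterns $111$ and $211$}\label{sec:exact}

By Theorem~\ref{thm:main}, the class $\MA(111)$ grows factorially and $\MA(211)$ has depth one. Both can also be counted exactly.

A \emph{Fishburn matrix} is a lower triangular matrix of nonnegative integers with no zero row or column. We use the bijection of~\cite{CC2} from $\MA_n$ to Fishburn matrices with entry sum $n$, which unwinds as follows. Let $b_i$ be the smaller of $\max(x_1,\dots,x_i)$ and the first later entry exceeding $x_i$, ignoring the latter if it does not exist. Each position $i$ contributes one unit to the matrix entry in row $b_i$ and column $x_i$.

\begin{proposition}
We have
\begin{align*}
\sum_{n\ge0}|\MA_n(111)|t^n&=\sum_{k\ge0}\prod_{i=1}^k\frac{it+\binom{i+1}2t^2}{1+it+\binom{i+1}2t^2},\\
\sum_{n\ge0}|\MA_n(211)|t^n&=\sum_{j\ge0}\frac{t^j(1-t)}{1-(j+1)t}.
\end{align*}
\end{proposition}
\begin{proof}
A sequence avoids $111$ if and only if every column of its matrix has sum at most two. Note that $b_i>x_i$ exactly when some earlier entry exceeds $x_i$. So a sequence avoids $211$ if and only if every column has sum at most one below the diagonal.

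As is usual for Fishburn matrices~\cite{Je}, we apply inclusion--exclusion to the set of rows forced to be zero. Suppose that $k$ rows are not forced. The $i$th of them from the bottom indexes a column with $i$ available cells, one of them diagonal. It is followed, going up, by any number of forced rows, whose columns have $i$ available cells, none diagonal. Let $P_i$ and $Q_i$ be the generating functions of admissible nonzero columns of these two kinds. The series we want is then
\[
\sum_{k\ge0}\prod_{i=1}^k\frac{P_i}{1+Q_i}.
\]
For $111$ we have $P_i=Q_i=it+\binom{i+1}2t^2$. For $211$ we have $P_i=it/(1-t)$ and $Q_i=it$. Writing $S(n,k)$ for the Stirling numbers of the second kind, the series for $211$ becomes
\[
\sum_{n,k}(-1)^{n-k}S(n,k)\frac{k!\,t^n}{(1-t)^k}=(1-t)\sum_{n,j\ge0}(j+1)^nt^{n+j}.
\]
Here we used $(j+1)^n=\sum_k(-1)^{n-k}S(n,k)\,k!\binom{j+k}{k}$. Summing over $n$ finishes the proof.
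\end{proof}

The second series is the one found for $1232$ in~\cite[Section~5.1]{Ce2}. This confirms the count for $211$ conjectured there, sequence A047970, and completes the enumeration of patterns of length three.

\section{Final remarks and future directions}\label{sec:final}

Theorem~\ref{thm:main} leaves several finer questions open.
\begin{itemize}
\item For anchored patterns of depth zero with $|\alpha|=r\ge2$, we determined only the exponent $1-1/r$. Is the lower bound of Lemma~\ref{lem:zerolow} sharp up to a factor $e^{O(n)}$?
\item For finite depth $d\ge1$, does $(|\MA_n(y)|/n!)^{1/n}\log^{(d)}n$ converge? For infinite depth, does $(|\MA_n(y)|/n!)^{1/n}$ converge? What is the best constant $c_0$ in Corollary~\ref{cor:classes}?
\item Corollary~\ref{cor:classes} places $\MA(B)$ between two consecutive speeds of the scale. Can a finite set $B$ produce a speed strictly between them?
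\end{itemize}

\end{document}
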